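\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\DQ}{\mathsf{DQ}}
\newcommand{\DW}{\mathsf{DW}}
\renewcommand{\DH}{\mathsf{DH}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xmpl}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Hemisystems of dual polar spaces of rank five,\\ from a two-colouring of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
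A vanishing Krein parameter forces every nontrivial $m$-ovoid of the dual polar space $\DQ(2d,q)$, $d\ge3$, to be a hemisystem, and it is a long-standing problem to decide when these exist. We show that $\DQ(10,p)$ has a hemisystem for every prime $p\not\equiv2\pmod3$, and that $\DQ(8,p)$ has one for every odd prime $p$. The published examples with $d\ge 3$ all have $d=3$ and were found by computer. Our construction comes from a two-colouring of hyperbolic $11$-space attached to the Lorentzian lattice $U\oplus E_8\oplus A_2$. We also obtain (i) an infinite family of designs of strength four whose blocks are the generators of a parabolic quadric; (ii) Cameron--Liebler sets containing half of the generators of $\Q^+(11,p)$ and $\Q^+(9,p)$, for the same primes respectively.
\end{abstract}

\section{Introduction}

Vanishing Krein parameters place strong restrictions on the Delsarte designs of an association scheme. Bamberg and Lansdown \cite[Corollary 1.5]{BL} showed that when $q_{hh}^h=0$, a nontrivial subset with characteristic vector in $V_0\perp V_h$ must contain half of the vertices. Such an argument determines the size of a design, but it cannot tell us whether the design exists. In this paper we construct designs of this kind in dual polar spaces of rank four and five.

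An \emph{$m$-ovoid} of a dual polar space is a set of points meeting each line in $m$ points. It is a \emph{hemisystem} if $m$ is half the size of a line. Segre \cite{Segre} proved that the nontrivial $m$-ovoids of $\DH(3,q^2)$ are hemisystems, and Cameron, Goethals and Seidel \cite{CGS} explained this by the Krein condition. In higher rank we have the following.

\begin{theorem}[{\cite[Theorem 1.1]{BLL}, \cite[Theorem 6.1]{BL}}]\label{thm:known}
Let $d\ge3$. If one of $\DQ(2d,q)$, $\DW(2d-1,q)$, $\DH(2d-1,q^2)$ has an $m$-ovoid with $0<m<q+1$, then $m=(q+1)/2$.
\end{theorem}

See \cite{XFY} for the corresponding Krein parameter in the other dual polar spaces. Problem 6.3 of \cite{BL} asks when the hemisystems permitted by Theorem \ref{thm:known} exist. De Bruyn and Vanhove found one in $\DQ(6,3)$, and further examples in $\DQ(6,q)$ have been found by computer for a few small $q$ (see \cite{BLL,KSW}). Bamberg, Lansdown and Lee \cite{BLL} conjectured that $\DQ(6,q)$ has a hemisystem for all odd $q$, and that $\DW(5,q)$ never does. We know of no published example with $d\ge4$.

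A hemisystem of $\DQ(2d,q)$ is a design of strength $d-1$ on the generators of the quadric $\Q(2d,q)$, which is the largest strength that a nontrivial design can have. Infinite families of halvings of strength one were given by Lansdown and Niemeyer \cite{LN}, and many designs of strength two were found by Kiermaier, Schmidt and Wassermann \cite{KSW}. Wei\ss\ \cite{Weiss} proved that polar spaces contain designs of every strength, but the rank there is much larger than the dimension of the blocks. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime.
\begin{enumerate}[(i),noitemsep]
\item If $p\not\equiv2\pmod3$, then $\DQ(10,p)$ has a hemisystem.
\item $\DQ(8,p)$ has a hemisystem.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:proof}; no computer calculation is involved. We attach to each generator of a hyperbolic quadric over $\F_p$ a copy of the lattice $U\oplus E_8\oplus A_2$. Each copy determines a family of oriented hyperplanes in hyperbolic $11$-space, and the regions between them can be coloured $+1$ and $-1$ so that every hyperplane has the colour $+1$ on its positive side (Theorem \ref{thm:colouring}). We then fix a suitable point of hyperbolic space, and sort the generators according to the colour that they give to this point. The next example shows what the colouring looks like near a cusp.

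\begin{xmpl}\label{ex:plane}
Let $u_1,u_2,u_3$ be vectors of equal length in the Euclidean plane, with sum zero. The lines $(u_i,z)=b$, for $b\in\Z$, cut the plane into equilateral triangles. Off these lines, the fractional parts of the three numbers $(u_i,z)$ add up to $1$ or $2$, and so
\[
c(z)=\sum_{i=1}^3\bigl(2\lfloor (u_i,z)\rfloor+1\bigr)
\]
takes only the values $\pm1$. Thus $c$ is two-valued, although it is a sum of functions which each depend on just one of the $u_i$.
\end{xmpl}

Several ingredients have earlier sources. Conway, Kleidman and Wilson \cite{CKW} obtained ovoids of $\Q^+(7,p)$ by reducing vectors of the $E_8$ lattice modulo $p$, and Moorhouse \cite{Moorhouse} extended their method. Hemisystems have been built from the two classes of generators of hyperbolic sections in \cite[Section 6]{BLP} and \cite{CMPS}, and Lemma \ref{lem:reflection} is a weighted form of that idea. The reflection group of our lattice is known to have finite covolume \cite{Nikulin2}; in Lemma \ref{lem:region} we follow the covering radius argument of Conway \cite{Conway}. Sums of oriented hyperplanes over a coset of a Lorentzian lattice were studied by Kudla and Millson \cite{KM}, though we do not use their results.

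\section{Background and notation}

\subsection*{Quadrics}

All dimensions of subspaces are vector space dimensions, and $q$ is odd. The points of $\DQ(2d,q)$ are the generators of the parabolic quadric $\Q(2d,q)$, that is, its totally singular $d$-spaces. The lines are the totally singular $(d-1)$-spaces, each of which lies in $q+1$ generators.

Let $D$ be a hyperbolic quadratic space of dimension $2n$ over $\F_q$, and let $X$ be the set of generators of its quadric $\Q^+(2n-1,q)$. The set $X$ falls into two classes $X^+$ and $X^-$, and each totally singular $(n-1)$-space lies in one generator of each class. The \emph{pencil} of a singular point $P$ is the set of generators on $P$, and we write $\chi_P$ for its characteristic function. A function $X\to\R$ has \emph{degree one} if it is a linear combination of the $\chi_P$. The constant functions have degree one, as $\sum_P\chi_P$ is a nonzero constant.

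We call $F\colon X\to\{\pm1\}$ an \emph{odd sign function} if it has degree one, and there is a reflection $\rho$ of $D$ such that $F(\rho G)=-F(G)$ for all $G\in X$.

\begin{lemma}\label{lem:reflection}
Let $n\ge3$, and suppose that $\Q^+(2n-1,q)$ has an odd sign function. Then
\begin{enumerate}[(i),noitemsep]
\item $\DQ(2n-2,q)$ has a hemisystem;
\item $\Q^+(2n-3,q)$ has an odd sign function.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the function, and let $\rho$ be the reflection in the nonsingular vector $w$.

(i) The hyperplane $w^\perp$ meets the quadric in $\Q(2n-2,q)$. A generator $L$ of this section lies in one $L^+\in X^+$ and one $L^-\in X^-$, and $\rho$ interchanges them. Let $Z$ be a totally singular $(n-2)$-space in $w^\perp$. As $L$ runs over the $q+1$ generators of the section on $Z$, the spaces $L^+/Z$ and $L^-/Z$ run over the two reguli of the hyperbolic quadric in $Z^\perp/Z$. So for any singular point $P$, both $\sum_L\chi_P(L^+)$ and $\sum_L\chi_P(L^-)$ equal $q+1$, $1$ or $0$, according as $P$ lies in $Z$, in $Z^\perp\setminus Z$, or outside $Z^\perp$. Since $F$ has degree one,
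\[
\sum_{L\supset Z}F(L^+)=\sum_{L\supset Z}F(L^-)=-\sum_{L\supset Z}F(L^+).
\]
Hence this sum is zero, and $\{L: F(L^+)=1\}$ is a hemisystem.

(ii) Restrict $F$ to the generators on a singular point $P$ of $w^\perp$, which we regard as the generators of $P^\perp/P$. Each pencil restricts to a pencil, the empty set, or the whole set, and $\rho$ induces a reflection of $P^\perp/P$.
\end{proof}

\subsection*{Lattices}

We refer to \cite{CS} for lattices. The \emph{norm} of a vector is $x^2=(x,x)$, a lattice $N$ is \emph{even} if all its norms are even integers, and $N^*$ is the dual lattice. A \emph{root} of $N$ is a vector of norm $2$ in $N$. If $v^2\ne0$, then $s_v$ denotes the reflection $x\mapsto x-2(x,v)v/v^2$.

Let $K=E_8\oplus A_2$. The covering radii of $E_8$ and $A_2$ are $1$ and $\sqrt{2/3}$, so every point of $K\otimes\R$ is within squared distance $5/3$ of $K$. The group $K^*/K$ has order $3$. Fix one of its nonzero cosets. It contains exactly three vectors $u_1,u_2,u_3$ of norm $2/3$. They lie in $A_2^*$, their sum is zero, and $(u_i,u_j)=-1/3$ for $i\ne j$. The affine Weyl group of $K$ is generated by the reflections in the hyperplanes $(\alpha,z)=b$, where $\alpha$ is a root and $b\in\Z$. It has a compact fundamental domain $\Delta=\Delta_8\times\Delta_2$, where $\Delta_8$ is a simplex in $E_8\otimes\R$, and $\Delta_2$ is the triangle with vertices $0$, $u_1$, $-u_3$.

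Let $V$ be the real vector space of triples $(k;a,b)$, with $k\in K\otimes\R$ and $a,b\in\R$, equipped with the form
\[
\bigl((k;a,b),(k';a',b')\bigr)=(k,k')-ab'-a'b .
\]
It has signature $(11,1)$. The triples with $k\in K$ and $a,b\in\Z$ form an even lattice $\Lambda=U\oplus E_8\oplus A_2$ of determinant $-3$, where $U$ is the hyperbolic plane given by the last two coordinates. We will need one result from the classification of indefinite lattices.

\begin{theorem}[{cf. \cite[Corollary 1.13.3]{Nikulin}}]\label{thm:unique}
Every even lattice of signature $(11,1)$ and determinant $-3$ is isometric to $\Lambda$.
\end{theorem}

Indeed, the two quadratic forms on a group of order $3$ have signatures $2$ and $6$ modulo $8$, so the discriminant form of such a lattice $N$ is determined. The cited result says that an indefinite even lattice is determined by its signature and discriminant form, provided that its rank is at least $3$ and exceeds the number of generators of $N^*/N$ by at least $2$.

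\subsection*{Hyperbolic space}

Let $\HH$ be the set of $y=(k;a,b)\in V$ with $y^2=-1$ and $a>0$. This is hyperbolic $11$-space. We write $O^+(V)$ for the group of isometries of $V$ preserving $\HH$; it contains the reflections in vectors of positive norm. We use the upper half-space coordinates $(z,h)$, where $z\in K\otimes\R$, $h>0$, and
\[
y=h^{-1}\bigl(z;\,1,\,\tfrac12(z^2+h^2)\bigr).
\]
The invariant measure is $h^{-11}\,dz\,dh$. For $v=(k;a,b)\in V$, a direct calculation gives
\begin{equation}\label{eq:inner}
h\cdot(v,y)=
\begin{cases}
-\dfrac a2\Bigl((z-k/a)^2+h^2-\dfrac{v^2}{a^2}\Bigr)&\text{if }a\ne0,\\[2mm]
(k,z)-b&\text{if }a=0.
\end{cases}
\end{equation}
For each $y\in\HH$, the form $v\mapsto v^2+2(v,y)^2$ is positive definite. So if $Y\subset\HH$ is compact and $C\ge 0$, a lattice has only finitely many vectors $v$ of a given norm such that $|(v,y)|\le C$ for some $y\in Y$.

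\section{A two-colouring of hyperbolic space}

A \emph{marked lattice} is a pair $(N,\mu)$, where $N$ is an even lattice spanning $V$, of determinant $-3$, and $\mu$ is one of the two nonzero cosets of $N$ in $N^*$. Note that $\mu$ determines $N$. Let
\[
R(\mu)=\{v\in\mu: v^2=2/3\}.
\]
The hyperplanes $v^\perp\cap\HH$, for $v\in R(\mu)$, are the \emph{walls} of $\mu$. Only finitely many of them meet any compact set. We write $\HH_\mu$ for the set of points of $\HH$ lying on no wall of $\mu$.

We begin with the marked lattice $(\Lambda,\mu_0)$, where $\mu_0=(u_1;0,0)+\Lambda$. Let $W$ be the group generated by the reflections in the roots of $\Lambda$. If $r$ is a root and $v\in\Lambda^*$, then $s_r(v)=v-(v,r)r$ lies in $v+\Lambda$. So $W$ preserves $R(\mu_0)$. Define
\[
\Pi=\{(z,h)\in\HH: z\in\Delta,\text{ and }(z-\lambda)^2+h^2\ge2\text{ for all }\lambda\in K\}.
\]

\begin{lemma}\label{lem:region}
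Every orbit of $W$ on $\HH$ meets $\Pi$. Moreover, $h^2\ge1/3$ on $\Pi$, and $\Pi$ has finite volume.
\end{lemma}

\begin{proof}
Let $f=(0;0,1)$, so that $1/h=-(y,f)$. For $g\in W$ we have $(gy,f)=(y,g^{-1}f)$, and $g^{-1}f$ is a vector of norm $0$ in $\Lambda$. Only finitely many such vectors have inner product with $y$ below a given bound in absolute value. So each orbit contains a point $y=(z,h)$ with $h$ maximal.

If $\alpha$ is a root of $K$ and $b\in\Z$, then $(\alpha;0,b)$ is a root of $\Lambda$. Its reflection fixes $h$, and reflects $z$ in the hyperplane $(\alpha,z)=b$. We may therefore assume that $z\in\Delta$. For $\lambda\in K$, the vector $(\lambda;1,\tfrac12\lambda^2-1)$ is also a root. By \eqref{eq:inner}, its reflection replaces $h$ by $2h/((z-\lambda)^2+h^2)$. As $h$ is maximal, $y\in\Pi$.

Taking $\lambda$ nearest to $z$ shows that $h^2\ge2-5/3$ on $\Pi$. Since $\Delta$ is compact and $\int_{1/\sqrt3}^\infty h^{-11}dh$ converges, the volume is finite.
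\end{proof}

\begin{lemma}\label{lem:onewall}
Let $v_0=(u_2;0,0)$. If $v\in R(\mu_0)$ and $v\ne v_0$, then $(v,y)$ does not take both positive and negative values on $\Pi$.
\end{lemma}

\begin{proof}
Write $v=(k;a,b)$, where $k\in u_1+K$ and $a,b\in\Z$. We use \eqref{eq:inner} in each case.
\begin{description}
\item[Case $|a|\ge2$.] Here $v^2/a^2\le1/6$, while $h^2\ge1/3$ on $\Pi$.

\item[Case $|a|=1$.] The three points $\lambda_i=a(k-u_i)$ lie in $K$. They have centroid $k/a$, and are at squared distance $2/3$ from it. Averaging the inequalities $(z-\lambda_i)^2+h^2\ge2$ gives $(z-k/a)^2+h^2\ge4/3>v^2$ on $\Pi$.

\item[Case $a=0$.] Here $k^2=2/3$, so $k=u_i$ for some $i$. On $\Delta$, the functions $(u_1,z)$, $(u_2,z)$, $(u_3,z)$ have ranges $[0,\tfrac23]$, $[-\tfrac13,\tfrac13]$, $[-\tfrac23,0]$. Hence $(u_i,z)-b$ changes sign only if $i=2$ and $b=0$.\qedhere
\end{description}
\end{proof}

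\begin{theorem}\label{thm:colouring}
For each marked lattice $(N,\mu)$, there is a unique function $c_\mu\colon\HH_\mu\to\{\pm1\}$ such that
\begin{equation}\label{eq:jump}
c_\mu(y)-c_\mu(y')=\sum_{v\in R(\mu)}\bigl(\sgn(v,y)-\sgn(v,y')\bigr)\qquad\text{for all }y,y'\in\HH_\mu .
\end{equation}
It has the following properties.
\begin{enumerate}[(i),noitemsep]
\item $c_{-\mu}=-c_\mu$, and $c_{g\mu}(gy)=c_\mu(y)$ for all $g\in O^+(V)$.
\item If $\Gamma$ has finite index in the stabiliser of $\mu$ in $O^+(V)$, then $\Gamma\backslash\HH$ has finite volume, and the mean of $c_\mu$ on $\Gamma\backslash\HH$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The sum in \eqref{eq:jump} is finite, because only the walls meeting the segment from $y$ to $y'$ contribute. So there is a locally constant, real-valued function $c$ on $\HH_\mu$ satisfying \eqref{eq:jump}, and it is unique up to an additive constant.

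First suppose that $\mu=\mu_0$. Each $g\in W$ preserves $R(\mu_0)$, so $c(gy)-c(y)$ is a constant $\kappa(g)$. The map $\kappa\colon W\to\R$ is a homomorphism, and it is zero because $W$ is generated by involutions. Thus $c$ is $W$-invariant. By Lemma \ref{lem:onewall}, we can choose the additive constant so that
\[
c(y)=\sgn(v_0,y)\qquad\text{for all }y\in\Pi\cap\HH_{\mu_0}.
\]
Now Lemma \ref{lem:region} shows that $c$ takes only the values $\pm1$. Both values occur, since $\Pi$ contains every $(z,h)$ with $z\in\Delta$ and $h^2\ge2$. Hence no other choice of the constant gives a function with values in $\{\pm1\}$.

For a general $(N,\mu)$, Theorem \ref{thm:unique} gives an isometry $g$ of $V$ with $g\Lambda=N$. Replacing $g$ by $-g$ if necessary, we have $g\in O^+(V)$, and $g\mu_0=\pm\mu$. As $R(-\mu)=-R(\mu)$, existence and uniqueness carry over to $\mu$. Property (i) follows from uniqueness.

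It suffices to prove (ii) when $\mu=\mu_0$ and $\Gamma$ is the whole stabiliser, since passing to a subgroup of finite index does not change the mean. This group is discrete, as it preserves $\Lambda$, and it contains $W$. So the volume is finite by Lemma \ref{lem:region}. The reflection $s=s_{v_0}$ is the map $x\mapsto x-(x,v_0)\cdot3v_0$. It preserves $\Lambda$ and sends $\mu_0$ to $-\mu_0$. Therefore $s$ normalises $\Gamma$, and $c_{\mu_0}(sy)=-c_{\mu_0}(y)$ by (i). Since $s$ preserves volume, the mean is zero.
\end{proof}

\begin{remark}
The value $c_{\mu_0}(y)$ can be found by reflecting $y$ into $\Pi$, and reading off the sign of $(u_2,z)$. By \eqref{eq:inner}, the only walls meeting the region $h^2>2/3$ are those with $a=0$. In that region, $c_{\mu_0}$ is the function of Example \ref{ex:plane}.
\end{remark}

The next lemma connects the colouring with finite quadrics. Recall that two lattices are \emph{commensurable} if their intersection has finite index in both.

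\begin{lemma}\label{lem:degree}
Suppose that a marked lattice $(N_G,\mu_G)$ is given for each generator $G\in X$ of $\Q^+(2n-1,q)$, such that
\begin{enumerate}[(a),noitemsep]
\item the lattices $N_G$ are pairwise commensurable;
\item for each $v\in V$, the set $X_v=\{G\in X: v\in\mu_G\}$ is a pencil, is empty, or is $X$.
\end{enumerate}
If $y\in\HH$ lies on no wall of any $\mu_G$, then the function $F_y(G)=c_{\mu_G}(y)$ has degree one.
\end{lemma}

\begin{proof}
Let $y'$ be another point on none of these walls. By \eqref{eq:jump},
\[
F_y-F_{y'}=\sum_{v^2=2/3}\bigl(\sgn(v,y)-\sgn(v,y')\bigr)\,\chi_{X_v},
\]
where the sum has finitely many nonzero terms. By (b), this function has degree one. Let $\varphi\in\R^X$ be orthogonal to all functions of degree one. Then
\[
\varphi\cdot F_y=\sum_{G\in X}\varphi(G)\,c_{\mu_G}(y)
\]
does not depend on $y$. Let $\Gamma$ be the subgroup of $O^+(V)$ fixing every $\mu_G$. By (a), it has finite index in the stabiliser of each $\mu_G$. So by Theorem \ref{thm:colouring}(ii), each term on the right has mean zero on $\Gamma\backslash\HH$. Hence $\varphi\cdot F_y=0$ for every such $\varphi$, as required.
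\end{proof}

\section{Proof of the main result}\label{sec:proof}

By Lemma \ref{lem:reflection}, Theorem \ref{thm:main} is a consequence of the following.

\begin{theorem}\label{thm:sign}
Let $p$ be an odd prime. Let $n=5$ if $p\equiv2\pmod3$, and let $n=6$ otherwise. Then $\Q^+(2n-1,p)$ has an odd sign function.
\end{theorem}

We treat $p\ge5$ and $p=3$ separately. In both cases we will use the fact that a sublattice of index $i$ in a lattice of determinant $\delta$ has determinant $i^2\delta$.

\begin{proof}[Proof of Theorem \ref{thm:sign} for $p\ge5$]
We write $\bar x$ for the image of $x\in\Lambda$ in $\bar\Lambda=\Lambda/p\Lambda$. This is a nondegenerate quadratic space over $\F_p$, with form $x^2/2$.

\medskip\noindent\emph{Step 1: the initial data.}
Let $j=(p-1)/3$ if $p\equiv1\pmod3$, and let $j=(2p-1)/3$ if $p\equiv2\pmod3$. Put
\[
t=(u_1;1,-j)\in\mu_0,\qquad e=3t\in\Lambda .
\]
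Then $e^2=2\gamma p$, where $\gamma=3$ in the first case and $\gamma=6$ in the second. So $\bar e$ is a nonzero singular vector. Also, $(x,e)\in3\Z$ for all $x\in\Lambda$. We now choose an isometry $\sigma\in O^+(V)$, and a totally singular $n$-space $T$ of $\bar\Lambda$ containing $\bar e$.

\begin{description}
\item[Case $p\equiv1\pmod3$.] The discriminant $(-1)^6\det\Lambda=-3$ is a square modulo $p$, so $\bar\Lambda$ is hyperbolic. Let $T$ be any totally singular $6$-space containing $\bar e$, and let $\sigma=s_e$.

\item[Case $p\equiv2\pmod3$.] The integer $(p+1)/3$ is even. Every positive even integer is a norm in $E_8$, so we may choose $\nu\in E_8$ with $\nu^2=(p+1)/3$. Put
\[
r=(u_2-u_3+2\nu;\,1,\,j)\in\Lambda .
\]
Then
\[
r^2=2+\tfrac43(p+1)-2j=4,\qquad (r,e)=0,\qquad \tfrac12(r+e)=(u_1-u_3+\nu;\,2,\,-j)\in\Lambda .
\]
The space $\bar r^\perp$ is nondegenerate of dimension $11$, so it has Witt index $5$. Let $T$ be a totally singular $5$-space of $\bar r^\perp$ containing $\bar e$, and let $\sigma=s_rs_e$.
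\end{description}
In both cases $\sigma$ is an involution and $\sigma t=-t$.

\medskip\noindent\emph{Step 2: the marked lattices.}
Define
\[
M=\{x\in\Lambda:\bar x\in T^\perp\},\qquad M'=\{x/p: x\in\Lambda,\ \bar x\in T\}.
\]
Then $M\subset\Lambda\subset M'\subset M^*$, the first two inclusions have index $p^n$, and $pM'\subset M$. As $|M^*/M|=3p^{2n}$, the group $D=M'/M$ is the Sylow $p$-subgroup of $M^*/M$. So $D$ is a nondegenerate quadratic space of dimension $2n$ over $\F_p$, with quadratic and bilinear forms
\[
Q(x+M)=px^2/2 \bmod p,\qquad \beta(x+M,x'+M)=p\,(x,x')\bmod p .
\]
It is hyperbolic, since $\Lambda/M$ is a totally singular $n$-space.

For a generator $G$ of $D$, let $N_G$ be its preimage in $M'$. This is an even lattice containing $M$ with index $p^n$, so it has determinant $-3$. We have $t\in M^*$ and $3t=e\in M$. For $x\in M'$, it follows that $(t,x)$ lies in both $\frac13\Z$ and $\frac1p\Z$, and hence in $\Z$. Moreover $t\notin M'$, because $t$ has order $3$ modulo $\Lambda$. Therefore
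\[
\mu_G=t+N_G
\]
is a nonzero coset of $N_G$ in $N_G^*$. A vector $v$ lies in $\mu_G$ precisely when $v-t$ lies in $M'$ and its image in $D$ lies in $G$. So both hypotheses of Lemma \ref{lem:degree} hold.

\medskip\noindent\emph{Step 3: the action of $\sigma$.}
We claim that $\sigma M=M$. Let $x\in M$. Since $\bar x$ is orthogonal to $\bar e$, the number $B=(x,e)/(3p)$ is an integer. If $p\equiv1\pmod3$, then $\sigma x=x-Be\in M$. If $p\equiv2\pmod3$, then
\[
\sigma x=x-\tfrac12(Ar+Be),\qquad\text{where }A=(x,r).
\]
Here $A\equiv B\pmod2$, because $r+e\in2\Lambda$. The vectors $r$ and $e$ lie in $M$, and so does $\frac12(r+e)$, as $M$ has odd index in $\Lambda$. Thus $\sigma x\in M$, which proves the claim.

It follows that $\sigma$ preserves $M'$ and acts on $D$. Let $w\in D$ be the image of $e/p\in M'$. Then $Q(w)=\gamma\ne0$. For $x\in M'$ we have
\[
\gamma\,\sigma x\equiv\gamma x-(x,e)\,e/p\pmod M,
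\]
since the further term $-3(x,r)r$ which arises when $p\equiv2\pmod3$ lies in $M$. As $\beta(x+M,w)$ is $(x,e)$ modulo $p$, we see that $\sigma$ induces on $D$ the reflection $\rho$ in $w$. Hence $\sigma\mu_G=-t+N_{\rho G}=-\mu_{\rho G}$, and Theorem \ref{thm:colouring}(i) gives
\begin{equation}\label{eq:odd}
c_{\mu_{\rho G}}(\sigma y)=-c_{\mu_G}(y)\qquad\text{for all }y\in\HH_{\mu_G}.
\end{equation}

\medskip\noindent\emph{Step 4: a fixed point on no wall.}
Let $J$ be the $(-1)$-eigenspace of $\sigma$, which is spanned by $e$, or by $e$ and $r$. It is positive definite, so the fixed points of $\sigma$ in $\HH$ form a hyperbolic subspace $J^\perp\cap\HH$. A wall $v^\perp$ contains this subspace only if $v\in J$. We show that no $v\in J\cap(t+M')$ has norm $2/3$. Note that such a vector would satisfy $v\in M^*$ and $3pv\in\Lambda$.

If $p\equiv1\pmod3$, then $v=\xi e$ with $\xi$ rational. The equation $6p\xi^2=2/3$ would make $p$ a square.

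If $p\equiv2\pmod3$, write $v=\xi r+\eta e$. Since $r,e\in M$, the numbers $A=(v,r)=4\xi$ and $B=(v,e)=12p\eta$ are integers. The equation $v^2=2/3$ becomes
\[
3pA^2+B^2=8p .
\]
The last two coordinates of $3pv$ are the integers $3p(\xi+3\eta)$ and $3pj(\xi-3\eta)$. So $6pj\xi=3pjA/2$ is an integer. As $j$ is odd, $A$ is even, and $3A^2\le8$ forces $A=0$. But then $B^2=8p$, which is impossible.

Thus each wall of each $\mu_G$ meets $J^\perp\cap\HH$ in a proper subspace, or not at all. There are countably many walls, so some $y\in J^\perp\cap\HH$ lies on none of them. The function $F_y$ has degree one by Lemma \ref{lem:degree}, and $F_y(\rho G)=-F_y(G)$ by \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign} for $p=3$]
Let $M=\sqrt3\,(U\oplus E_8)\oplus A_2\subset V$, which is an even lattice of determinant $-3^{11}$. The group $E=M^*/M$ is a nondegenerate quadratic space of dimension $11$ over $\F_3$, with form $Q(x+M)=3x^2/2\bmod3$. We write $\bar x$ for the image in $E$ of $x\in M^*$. The space $E$ is the orthogonal sum of the reduction of $U\oplus E_8$ modulo $3$, which is hyperbolic, and the span of $\bar u_1$, where $Q(\bar u_1)=1$. Adjoin a vector $w$ orthogonal to $E$ with $Q(w)=-1$. Then $D=E\perp\langle w\rangle$ is hyperbolic of dimension $12$.

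Let $G$ be a generator of $D$. Since $E$ has Witt index $5$, the space $G\cap E$ has dimension $5$. Define
\[
N_G=\{x\in M^*:\bar x\in G\},\qquad \mu_G=\{v\in M^*:\bar v+w\in G\}.
\]
Then $N_G$ is an even lattice containing $M$ with index $3^5$, so it has determinant $-3$. The set $\mu_G$ is nonempty because $G\not\subseteq E$, and it is a coset of $N_G$. It lies in $N_G^*$, since $\bar v$ is orthogonal to $G\cap E$ for $v\in\mu_G$. It does not contain $0$, since $w$ is nonsingular. So $(N_G,\mu_G)$ is a marked lattice, and both hypotheses of Lemma \ref{lem:degree} are immediate from the definitions.

Let $\rho$ be the reflection in $w$. We have $\bar v+w\in\rho G$ if and only if $-\bar v+w\in G$, and so $\mu_{\rho G}=-\mu_G$. Take any $y\in\HH$ lying on no wall of any $\mu_G$. Then $F_y$ has degree one by Lemma \ref{lem:degree}, and $F_y(\rho G)=-F_y(G)$ by Theorem \ref{thm:colouring}(i).
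\end{proof}

\begin{remark}
When $p=3$, the lattice $\sqrt3M^*$ is isometric to $\Lambda$, and the walls above are mirrors of its roots. So the resulting hemisystem depends only on the Weyl chamber containing $y$. It halves the $22\,408\,960$ generators of $\Q(10,3)$.
\end{remark}

\section{Regular systems and Cameron--Liebler sets}

Together with Theorem \ref{thm:known} and Lemma \ref{lem:reflection}(ii), our construction determines the possible values of $m$ in the following spaces. In particular, the conjecture of \cite{BLL} on $\DQ(6,q)$ holds when $q$ is prime.

\begin{corollary}
Let $p$ be an odd prime. Suppose that $d\in\{3,4\}$, or that $d=5$ and $p\not\equiv2\pmod3$. Then $\DQ(2d,p)$ has an $m$-ovoid if and only if $m\in\{0,\frac{p+1}2,p+1\}$.
\end{corollary}

A set of generators of a polar space is a \emph{regular system}, or \emph{design}, of strength $k$ and index $\lambda$ if every totally singular $k$-space lies in exactly $\lambda$ of its members (see \cite{CMPS,KSW}). In this language, Theorem \ref{thm:main} reads as follows.

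\begin{corollary}
Let $p$ be an odd prime. The generators of $\Q(8,p)$ can be partitioned into two designs of strength $3$ and index $(p+1)/2$. If $p\not\equiv2\pmod3$, then the generators of $\Q(10,p)$ can be partitioned into two designs of strength $4$ and index $(p+1)/2$.
\end{corollary}

A set of generators is a \emph{(degree one) Cameron--Liebler set} if its characteristic function has degree one \cite{DD,DRSS,FI}. Its \emph{parameter} is its size divided by the size of a pencil. The obvious examples are the disjoint unions of pencils, and their complements.

\begin{corollary}\label{cor:CL}
Let $p$ be an odd prime. Suppose that $n=5$, or that $n=6$ and $p\not\equiv2\pmod3$. Then $\Q^+(2n-1,p)$ has a Cameron--Liebler set with parameter $(p^{n-1}+1)/2$, which is interchanged with its complement by a reflection. Neither this set nor its complement is a disjoint union of pencils, unless $\Q^+(2n-1,p)$ has an ovoid.
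\end{corollary}

\begin{proof}
By Theorem \ref{thm:sign} and Lemma \ref{lem:reflection}(ii), there is an odd sign function $F$, with reflection $\rho$ say. Let $S=\{G:F(G)=1\}$. Its characteristic function $(1+F)/2$ has degree one, and $\rho S=X\setminus S$. A pencil has size $|X|/(p^{n-1}+1)$, which gives the parameter. If $S$ or $\rho S$ is the disjoint union of the pencils of the points in a set $\mathcal O$, then $\mathcal O\cup\rho\mathcal O$ meets each generator exactly once, and so it is an ovoid.
\end{proof}

No ovoid of $\Q^+(2n-1,q)$ is known for $n\ge5$. Blokhuis and Moorhouse \cite{BM} showed that there is none in $\Q^+(9,3)$, $\Q^+(11,3)$ or $\Q^+(11,7)$. So in these cases, at least, the sets of Corollary \ref{cor:CL} are not of the obvious kind.

\begin{remark}
Our proof does not reach beyond rank five. Lemma \ref{lem:region} needs the squared covering radius of $K$ to be less than $2$, and for the next lattice $E_8\oplus E_8\oplus A_2$ it is $8/3$. The method also applies only to prime fields, and it gives no information on $\DW(2d-1,q)$ or $\DH(2d-1,q^2)$.
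\end{remark}

\begin{problem}
Does $\DQ(10,p)$ have a hemisystem for odd primes $p\equiv2\pmod3$? Does $\DQ(8,q)$ have one when $q$ is not prime?
\end{problem}

\begin{problem}
Is there any $q$ for which $\DQ(12,q)$ has a hemisystem?
\end{problem}

\end{document}
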